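\documentclass[aps, prl, twocolumn, letterpaper, 10pt]{revtex4-1}
\usepackage{amsmath, amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\os}{\omega_\star}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Nonlinearly realized conformal invariance implies an unbroken conformal vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unitary local quantum field theory in $d\ge3$ dimensions on which the conformal group acts, however nonlinearly, is proved to have exactly one conformally invariant state, and this state is a vacuum. It suffices that the theory have some vacuum or else the split property. No Lagrangian, current or Nambu-Goldstone field is assumed. Thus every moduli space has a conformal origin, which each vacuum approaches in a region of size $r$ at least as fast as $r^{(d-2)/2}$. Conformal invariance cannot break spontaneously to a group containing even one dilatation, alone or combined with a boost of no larger rapidity. Free fields show that the exponent and the rapidity bound are optimal, and that the invariant state can be absent in $d=2$.
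\end{abstract}

\maketitle

How much room quantum field theory leaves between scale and conformal symmetry is an old question. In $d=2$ spacetime dimensions it was answered in~\cite{Polchinski} by means of the $c$-theorem~\cite{Zamolodchikov}. In $d=4$, following arguments based on dilaton amplitudes~\cite{LPR,DKST}, local conformal symmetry has recently been derived for theories with a stress tensor, a local dilatation current, discrete scaling dimensions, and a vacuum invariant under Poincar\'e transformations and dilatations~\cite{OpenAI} (see~\cite{NakayamaNotes} for an exposition and for weaker spectral assumptions).

Okui~\cite{Okui} examined the neighboring possibility that conformal symmetry is present but spontaneously broken to scale symmetry. He argued that this cannot happen in $d\ge3$, since the Nambu-Goldstone (NG) mode would be a vector of dimension~1 and would violate unitarity. That argument takes the NG mode to be a local field, and the vacuum to be invariant under the Poincar\'e group and all dilatations. It leaves open whether a theory can break conformal symmetry in \emph{every} vacuum, or have no vacuum at all, as Liouville theory does in $d=2$. Work on broken conformal symmetry normally takes an unbroken theory at the origin of moduli space as given~\cite{Sundrum,KS,CRS}, and so does the study of scale invariant subsectors in~\cite{DZ}.

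I will prove that the unbroken vacuum always exists in $d\ge3$. I will also find how fast the other vacua approach it at short distances, and exactly which rescalings are enough to single it out. The no-go statement of~\cite{Okui} is a special case. The proof is nonperturbative and uses only the bounded local observables.

The closest precedent is due to Roberts~\cite{Roberts}. He showed that \emph{if} a dilatation invariant vacuum exists, every locally normal state tends to it under scaling, so that it is the only such invariant state. I use his argument repeatedly. General scaling limits~\cite{BV,BDM} need no such assumption, but they are states on new algebras and need not be both pure and dilatation invariant. The new steps here are the construction of the invariant vacuum on the original algebras and the treatment of special conformal transformations, which do not commute with dilatations.

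We first say what it means for the conformal group to be a symmetry that is possibly broken. Let $d\ge3$, with signature $-++\cdots$. Write $|x|=|x^0|+|\bx|$ and $O_r=\{|x|<r\}$, and let $O$ denote any double cone, that is, any Poincar\'e image of some $O_r$. The observables in $O$ form a von Neumann algebra $\cA(O)$ on a Hilbert space $\cH$~\cite{Haag}. We make four assumptions.

(A) The algebras increase with $O$, commute at spacelike separation, and together act irreducibly. If $O$ is a union of double cones, their algebras generate $\cA(O)$.

(B) Translations act as $A(x)=U(x)AU(x)^{-1}$, where $U$ is a strongly continuous unitary representation whose generators obey $H\ge|\mathbf P|$.

(C) If a conformal map $g$ is joined to the identity by a path of conformal maps regular on the closure of $O$, there is a $*$-isomorphism $\alpha_g:\cA(O)\to\cA(gO)$. These isomorphisms are compatible with inclusions, satisfy $\alpha_h\alpha_g=\alpha_{hg}$, and agree with (B) on translations.

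(D) Either $\cH$ contains a translation invariant vector, or the split property~\cite{DL} holds. The latter means that the algebras of two double cones with spacelike separated closures generate their tensor product.

Assumption (C) allows arbitrary nonlinear and inhomogeneous transformation laws, and it does not ask for any conserved charge to exist on $\cH$.

By a \emph{state} we always mean a locally normal state, one given by a density matrix on each $\cA(O)$. A \emph{vacuum} is a translation invariant state whose own (GNS) Hilbert space has $H\ge|\mathbf P|$ and only one invariant ray. An invariant vector in $\cH$ defines a vacuum, by (A)~\cite{Haag}. We compare states through
\begin{equation}
\|\psi-\psi'\|_O=\sup_{A\in\cA(O),\,\|A\|\le1}|\psi(A)-\psi'(A)|\,,
\end{equation}
written $\|\psi-\psi'\|_r$ when $O=O_r$. Hermitian $A$ suffice in the supremum. We will prove the following.

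\emph{(i) Exactly one state $\os$ is invariant under all $\alpha_g$. It is a vacuum, and on its Hilbert space $\alpha$ is implemented by a positive energy unitary representation of the universal cover of the conformal group.}

\emph{(ii) For every vacuum $\omega$ there is a constant $C_\omega$ with}
\begin{equation}
\|\omega-\os\|_r\le C_\omega\, r^{(d-2)/2}\,.
\label{rate}
\end{equation}

\emph{(iii) Let $gx=\lambda\Lambda x$, where $0<\lambda<1$ and $\Lambda$ is a proper orthochronous Lorentz transformation with spectral radius $\e^{\chi}$. If $\chi\le|\log\lambda|$, then $\os$ is the only state invariant under $\alpha_g$. It is also the only state invariant under the translations together with a nontrivial one-parameter group of special conformal transformations.}

\emph{(iv) Let $\beta$ be any automorphism of the observables with $\beta\cA(O)=\cA(\lambda O)$ and $\beta(A(x))=(\beta A)(\lambda x)$ for one $\lambda<1$. A vacuum invariant under $\beta$ is invariant under some action $\alpha'$ satisfying} (C).

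Our first ingredient is that nothing can be measured on a null segment. For a point this goes back to Wightman~\cite{Wightman}, and related results are known in vacuum representations~\cite{Kuckert}. We give a proof because we may have no vacuum. We use Borchers' theorem~\cite{Borchers}: a one-parameter unitary group with semibounded generator that maps a von Neumann algebra onto itself acts on it by inner automorphisms. An abelian algebra is therefore fixed pointwise.

Let $\ell$ be a closed segment along a null vector $k$, possibly a single point, and let a hermitian $A$ belong to $\cA(O)$ for all $O\supset\ell$. Since $d\ge3$, there are spacelike vectors $y$ orthogonal to $k$. The segments $\ell$ and $\ell+sk+y$ are then spacelike separated for every $s$, and so are sufficiently thin double cones around them. Hence $[A,A(sk+y)]=0$, and letting $y\to0$ gives $[A,A(sk)]=0$. The $A(sk)$ thus generate an abelian algebra, and Borchers' theorem gives $A(sk)=A$.

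Now take any $x$ with $k\cdot x\ne0$. Then $\ell+x+sk$ is spacelike to $\ell$ for a suitable $s$, so $A(x)=A(x+sk)$ commutes with $A$. By continuity this holds for all $x$. Applying Borchers' theorem in every timelike direction shows that $A$ is translation invariant. It then commutes with all local observables, so it is a multiple of the identity.

Write $O^{(n)}\to\ell$ if the double cones $O^{(n)}$ eventually lie in every neighborhood of $\ell$. As in~\cite{Roberts}, it follows that
\begin{equation}
\|\psi-\psi'\|_{O^{(n)}}\to0
\quad\text{if}\quad O^{(n)}\to\ell\,.
\label{shrink}
\end{equation}
Here $\psi$ and $\psi'$ can be any normal functionals with $\psi(1)=\psi'(1)$ on one algebra $\cA(O)$, $O\supset\ell$. Indeed, every weak cluster point of a bounded sequence $A_n\in\cA(O^{(n)})$ is localized on $\ell$ and so is a number, on which $\psi$ and $\psi'$ agree.

Equation~\eqref{shrink} comes with no rate, and a rate is what we need to construct $\os$. We get one by averaging. Fix smooth probability densities $f(t)$ and $h(\bx)$ supported in $|t|<1$ and $|\bx|<1$. For a hermitian $A\in\cA(O_r)$ with $\|A\|\le1$, and for $R\ge r$, put
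\begin{equation}
\begin{aligned}
\bar A&=\int\frac{\dd t}{r}\,f(t/r)\,A(t,\mathbf 0)\in\cA(O_{2r})\,,\\
A_{r,R}&=\int\frac{\dd^{d-1}\bx}{R^{d-1}}\,h(\bx/R)\,\bar A(\bx)\in\cA(O_{3R})\,.
\end{aligned}
\end{equation}
Below, $C$ denotes constants independent of $A$, $r$ and $R$. We have $\|[H,\bar A]\|\le C/r$, so locality gives
\begin{equation}
\big\|[\bar A,[H,\bar A(\bx)]]\big\|\le\frac Cr\,\theta(4r-|\bx|)\,.
\label{double}
\end{equation}

Let $\omega$ be a vacuum with vector $\Omega$, and let $\mu$ be the joint spectral measure of $(H,\mathbf P)$ in $(\bar A-\omega(A))\Omega$. Then
\begin{equation}
\omega\big([\bar A,[H,\bar A(\bx)]]\big)=2\int E\cos(\bp\cdot\bx)\,\dd\mu(E,\bp)\,.
\end{equation}
By~\eqref{double}, the Fourier transform of this function is bounded by $Cr^{d-2}$. The $\bp$-marginal of the positive measure $E\,\dd\mu$ is therefore at most $Cr^{d-2}\dd^{d-1}\bp$. Since the vacuum vector is unique, $\mu$ has no weight at $E=0$, and hence none at $\bp=0$. Using $E\ge|\bp|$, we bound the variance of $A_{r,R}$ by
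\begin{equation}
\begin{aligned}
\Var_\omega A_{r,R}&=\int|\hat h(R\bp)|^2\,\dd\mu\\
&\le Cr^{d-2}\!\int\frac{|\hat h(R\bp)|^2}{|\bp|}\,\dd^{d-1}\bp
=C_0^2\Big(\frac rR\Big)^{d-2}.
\end{aligned}
\label{variance}
\end{equation}
The integral converges because $d\ge3$, and $C_0$ is the same for all vacua. This is a version of the cluster bound of~\cite{AHR}, obtained by the double commutator method familiar from~\cite{MW}.

Take two vacua $\omega$ and $\omega'$. By~\eqref{shrink} we can fix $R$ with $\|\omega-\omega'\|_{3R}\le1$. The probabilities they assign to any projection in $\cA(O_{3R})$ then differ by at most $1/2$. By Chebyshev's inequality, in each vacuum $A_{r,R}$ lies within $3C_0(r/R)^{(d-2)/2}$ of its mean with probability at least $8/9$. The means are $\omega(A)$ and $\omega'(A)$. The two intervals must overlap, since otherwise the spectral projection on one of them would have probabilities differing by at least $7/9$. Thus
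\begin{equation}
\|\omega-\omega'\|_r\le6C_0\,(r/R)^{(d-2)/2}\qquad(r\le R)\,.
\label{twovacua}
\end{equation}
This is a unitarity bound on order parameters that does not presuppose any fields.

Suppose now that a vacuum $\omega$ exists, and let $\delta x=x/2$. Since $\alpha_\delta(A(x))=(\alpha_\delta A)(x/2)$, each $\omega\circ\alpha_\delta^n$ is again a vacuum, and
\begin{equation}
\|\omega\circ\alpha_\delta^{n}-\omega\circ\alpha_\delta^{n+1}\|_r
=\|\omega-\omega\circ\alpha_\delta\|_{2^{-n}r}\,.
\end{equation}
By~\eqref{twovacua} the right side decays geometrically in $n$. So $\omega\circ\alpha_\delta^n$ converges in norm on every $\cA(O)$. Its limit $\os$ is locally normal, because norm limits of normal states are normal, and it is invariant under translations and under $\alpha_\delta$.

The spectrum condition passes to the limit, since it restricts the Fourier support of the uniformly bounded functions $x\mapsto\omega\circ\alpha_\delta^n(A^*A(x))$. So does~\eqref{variance}. In the Hilbert space of $\os$, any translation invariant vector $\Phi$ therefore obeys
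\begin{equation}
\langle\Phi,A\Omega_\star\rangle=\langle\Phi,A_{r,R}\Omega_\star\rangle
\xrightarrow{R\to\infty}\os(A)\langle\Phi,\Omega_\star\rangle\,,
\end{equation}
so it is proportional to $\Omega_\star$. Hence $\os$ is a vacuum, and~\eqref{twovacua} with $\omega'=\os$ gives~\eqref{rate} for every vacuum.

We next show that the second alternative in (D) also yields a vacuum, so that the construction above applies in both cases. The idea is to replace means by medians. Assume the split property. For any state $\psi$ and any fixed spacelike $x$ we have
\begin{equation}
\sup|\psi(XY)-\psi(X)\psi(Y)|\to0\quad\text{as }R\to0\,,
\label{factor}
\end{equation}
where $X$ and $Y$ run over the unit balls of $\cA(O_R)$ and $\cA(O_R+x)$. To see this, approximate $\psi$ in norm, on the tensor product for one fixed small radius, by a finite sum of products of normal functionals. By~\eqref{shrink}, each factor becomes proportional to $\psi$ as $R\to0$.

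Let $\psi$ now be the state of a unit vector $\Psi\in\cH$ of bounded energy. For any vector $\Phi$, the inequality $|\e^{\I u}-1|^2\le2|u|$ and (B) give
\begin{equation}
\|(U(x)-1)\Phi\|^2\le2|x|\,\langle\Phi,H\Phi\rangle\,.
\label{holder}
\end{equation}
Fix $E_0$, and consider hermitian $X\in\cA(O_{3R})$ with $\|X\|\le1$ and $\langle X\Psi,HX\Psi\rangle\le E_0$. By~\eqref{holder}, $\psi(XX(x))$ and $\psi(X(x))$ differ from $\psi(X^2)$ and $\psi(X)$ by at most $C|x|^{1/2}$. Letting first $R\to0$ in~\eqref{factor} and then $x\to0$, we find, uniformly in such $X$,
\begin{equation}
\Var_\psi X\le v(R)\,,\qquad \lim_{R\to0}v(R)=0\,.
\label{small}
\end{equation}

For a hermitian $A\in\cA(O_1)$ with $\|A\|\le1$, put
\begin{equation}
\begin{gathered}
r_n=2^{-n},\quad R_n=2^{-n/4},\quad A_n=\alpha_\delta^nA\,,\\
B_n=(A_n)_{r_n,R_n}\,,\quad Y_n=(B_n-m_n)/R_n\,,
\end{gathered}
\end{equation}
where $m_n$ is a median of the distribution of $B_n$ in $\psi$. All estimates that follow are uniform in $A$. Integrating~\eqref{double} gives
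\begin{equation}
\big\|[Y_n,[H,Y_n]]\big\|\le C\,r_n^{d-2}R_n^{-d-1}=CR_n^{3(d-3)}\le C\,.
\label{Y}
\end{equation}
Let $X=F(Y_n)$, where $F$ is smooth, $0\le F\le1$, and $F'$ has compact support. Duhamel's formula gives $\|[\e^{\I sY},[H,\e^{\I tY}]]\|\le|st|\,\|[Y,[H,Y]]\|$. Writing $F'$ as a Fourier integral, we see that $[X,[H,X]]$ is bounded by a constant that depends on $F$ but not on $n$. The same then holds for the energy of $X\Psi$, because
\begin{equation}
2\langle X\Psi,HX\Psi\rangle=\psi([X,[H,X]])+2\operatorname{Re}\langle X^2\Psi,H\Psi\rangle\,.
\label{energy}
\end{equation}
We will use only three such functions, and we choose $E_0$ large enough for all of them.

First let $F=0$ on $(-\infty,0]$ and $F=1$ on $[1,\infty)$. Then $\Var_\psi X$ is at least the product of the probabilities of $Y_n\le0$ and $Y_n\ge1$, and the first of these is at least $1/2$. Applying~\eqref{small} to $F$ and to its mirror image gives
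\begin{equation}
\mathrm{Prob}_\psi\big(|B_n-m_n|\ge R_n\big)\le4v(R_n)\,.
\label{conc}
\end{equation}
Since $|\psi(A_n)-\psi(B_n)|\le CR_n^{1/2}$ by~\eqref{holder}, it follows that $\psi(A_n)-m_n\to0$.

Next let $G=1$ on $[-1,1]$ and $G=0$ outside $[-2,2]$, and define
\begin{equation}
\Phi_n=G(Y_n)\Psi\,,\qquad \Phi_n'=G(\alpha_\delta Y_n)\Psi\,.
\end{equation}
The operator $B_n'=\alpha_\delta B_n$ equals $(A_{n+1})_{r_n/2,R_n/2}$, so $\alpha_\delta Y_n$ also obeys~\eqref{Y}, and both vectors have bounded mean energy by~\eqref{energy}. We have $\Phi_n\to\Psi$ by~\eqref{conc}. We also have $\Phi_n'\to\Psi$, because $\|\psi-\psi\circ\alpha_\delta\|_{3R_n}\to0$. The support of $G$ makes $(B_n-m_n)\Phi_n$ and $(B_n'-m_n)\Phi_n'$ at most $2R_n$ in norm. Hence
\begin{multline}
|m_n-m_{n+1}|\,|\langle\Phi_n',\Phi_{n+1}\rangle|\\
\le|\langle\Phi_n',(B_n'-B_{n+1})\Phi_{n+1}\rangle|+4R_n\,.
\end{multline}
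Both $B_n'$ and $B_{n+1}$ are averages of translates of $A_{n+1}$ by $|x|\le2R_n$. By~\eqref{holder} the right side is at most $CR_n^{1/2}$, while the overlap on the left tends to~1. So the increments of $m_n$ are summable, and $\psi(A_n)$ converges uniformly in $A$. Thus $\psi\circ\alpha_\delta^n$ converges in norm on $\cA(O_1)$, and by scaling on every $\cA(O)$, to an $\alpha_\delta$-invariant state $\omega$.

This $\omega$ is translation invariant, because $\alpha_\delta^n$ turns a translation by $x$ into one by $2^{-n}x$, and $U(2^{-n}x)\Psi\to\Psi$. For the same reason, for any local $A$ the function $\omega(A^*A(x))$ is the limit of $\langle A_n\Psi,U(2^{-n}x)A_n\Psi\rangle$, so it obeys the spectrum condition. Finally, $\alpha_\delta$-invariance and~\eqref{factor} give $\omega(A\,A'(2^nx))\to\omega(A)\omega(A')$ for spacelike $x$, so the invariant vector is unique. Hence $\omega$ is a vacuum, as claimed.

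We now have, in either case, a vacuum $\os$ invariant under one dilatation, and we turn to the rest of the conformal group. Call a linear conformal map $g$ a \emph{contraction} if, for each $O$, we have $g^nO\to\ell$ for some point or null segment $\ell$. If a contraction preserves $\os$, then~\eqref{shrink} gives, for every state $\psi$,
\begin{equation}
\|\psi\circ\alpha_g^n-\os\|_O=\|\psi-\os\|_{g^nO}\to0\,.
\label{attract}
\end{equation}
In particular $\os$ is the only state invariant under $\alpha_\delta$. Every map $w=\lambda\Lambda$ commutes with $\delta$, so $\os\circ\alpha_w$ is such a state and equals $\os$. Thus $\os$ is invariant under Lorentz transformations and all dilatations.

No special conformal transformation commutes with $\delta$. The key observation is that a null one commutes with a different contraction. With $x^\pm=x^0\pm x^1$ and transverse coordinates $y$, consider
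\begin{equation}
\begin{aligned}
a(x^+,x^-,y)&=\Big(x^+,\ \frac{x^-}4,\ \frac y2\Big)\,,\\
k_s(x^+,x^-,y)&=\Big(\frac{x^+}{1+sx^+},\ x^--\frac{sy^2}{1+sx^+},\ \frac{y}{1+sx^+}\Big).
\end{aligned}
\label{ak}
\end{equation}
The map $a$ is $\delta$ times a boost, so it preserves $\os$. The map $k_s$ is the special conformal transformation with a null parameter along $x^-$, and $ak_s=k_sa$ by inspection.

Suppose $|x^+|\le L$ on $O$ and $|s|L<1$. Then $a^nO\to\ell=\{|x^+|\le L,\ x^-=0,\ y=0\}$. Since $k_s$ is regular near $\ell$, the functional $\os\circ\alpha_{k_s}$ is a normal state on the algebra of a thin double cone around $\ell$. Therefore
\begin{equation}
\|\os\circ\alpha_{k_s}-\os\|_O=\|\os\circ\alpha_{k_s}-\os\|_{a^nO}\to0\,,
\end{equation}
and the left side vanishes. (The use of a contracting element resembles the Mautner argument in representation theory~\cite{HM}.) Null vectors span Minkowski space, so any conformal map near the identity is a product of an affine map and $d$ small maps of the type $k_s$. Subdividing the path in (C), we conclude that $\os$ is invariant under every $\alpha_g$.

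By the Reeh-Schlieder theorem~\cite{Haag}, which follows from (A) and the spectrum condition, $\Omega_\star$ is cyclic for each $\cA(O)$. So $V(g)A\Omega_\star=\alpha_g(A)\Omega_\star$ defines unitaries for $g$ near the identity, which obey the group law and implement $\alpha$. They are strongly continuous on translations. The conjugates of translation generators by elements near the identity span an ideal, hence all of the simple algebra $\mathfrak{so}(2,d)$, so $V$ is continuous. A continuous local representation extends to the universal cover. This proves (i) and (ii).

We also note that every translation invariant state $\omega$ is faithful on each $\cA(O)$, so no observable is lost in passing to $\os$. For suppose $\omega(Z)=0$ for a local projection $Z\ne0$. The local projection $Q=\bigvee_{|x|<1}Z(x)$ then has $\omega(Q)=0$. By (B), a vector orthogonal to $U(x)Z\cH$ for small $x$ is so for all $x$. Hence $Q$ is translation invariant, so $Q=1$, a contradiction.

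Statement (iii) now follows from~\eqref{attract}. If $\lambda\e^\chi<1$, then $g^n\to0$. If $\lambda\e^\chi=1$, then $\chi>0$, so $\Lambda$ is conjugate to a boost times a commuting rotation, and $g^n$ shrinks bounded sets to null segments. Either way $g$ is a contraction preserving $\os$, and a $g$-invariant state equals $\os$.

For the last part of (iii), let $P_\mu$, $K_\mu$ and $D$ be the usual generators, and suppose that $b\cdot K$ and all translations are unbroken. If $b^2\ne0$, then $b\cdot K$ and $b\cdot P$ generate an $\mathfrak{sl}_2$ whose diagonal element is $D$. If $b$ is null, as for $k_s$, we pair it with the translations of $x^+$. The diagonal subgroup is then $(x^+,x^-,y)\mapsto(\lambda^2x^+,x^-,\lambda y)$, which has $\chi=|\log\lambda|$. In $SL_2$ a diagonal matrix near the identity is a product of four unipotent triangular ones near the identity. So the diagonal subgroup is unbroken in both cases, and the first part of (iii) applies.

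Conformal symmetry therefore cannot break spontaneously to scale symmetry, to discrete scale symmetry, or to the very special conformal symmetry of~\cite{VSCFT}, whether or not Lorentz symmetry survives. Any vacuum other than $\os$ breaks every dilatation and every special conformal generator.

One might try to evade this by letting the unbroken scale symmetry lie outside the given conformal group, for instance by combining a dilatation with a flavor rotation. This is the situation in (iv). Let $\omega\circ\beta=\omega$, write $\alpha_\lambda$ for the dilatation in (C), and define
\begin{equation}
\gamma_n=\alpha_\lambda^{-n}\beta^n,\quad
\omega_n=\os\circ\gamma_n\,,\quad
\alpha^{(n)}_g=\gamma_n^{-1}\alpha_g\gamma_n\,.
\end{equation}
Each $\gamma_n$ preserves every $\cA(O)$ and commutes with translations. So $\alpha^{(n)}$ satisfies (C), and it preserves $\omega_n$. Moreover, by~\eqref{shrink},
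\begin{equation}
\|\omega_n-\omega\|_O=\|\os-\omega\|_{\lambda^nO}\to0\,.
\label{close}
\end{equation}

To show that the actions converge as well, we use two known theorems. First, in a theory with the properties in (A) and (i), the modular group of the vacuum on $\cA(O)$ is $\alpha_{g^O_t}$, where $g^O_t$ is the standard conformal flow of $O$ from tip to tip (Theorem~2.3 of~\cite{BGL}). Second, if faithful normal states converge in norm to a faithful state, their modular automorphisms converge strongly on each operator~\cite{Takesaki}. By the first, $\alpha^{(n)}_{g^O_t}$ is the modular group of $\omega_n$ on $\cA(O)$. By the second and~\eqref{close}, it converges as $n\to\infty$.

Convergence is preserved under composition. Indeed, if a bounded sequence $X_n\in\cA(O)$ tends strongly to zero, then~\eqref{close} gives
\begin{equation}
\omega\big(\alpha^{(n)}_g(X_n^*X_n)\big)=\omega(X_n^*X_n)+o(1)\to0\,,
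\end{equation}
so $\alpha^{(n)}_gX_n\to0$ strongly, since $\omega$ is faithful. The generators of the flows $g^O_t$, for double cones $O$ containing a given compact set, form an open part of an adjoint orbit and so span $\mathfrak{so}(2,d)$. Every map allowed in (C) is therefore a finite product of such flows, each acting inside its own double cone. Hence $\alpha_g'=\lim\alpha_g^{(n)}$ exists. It inherits multiplicativity, the group law and the action of translations from $\alpha^{(n)}$, and it preserves $\omega$ by~\eqref{close}. This proves (iv).

As an example, take the free massless scalar $\phi$, of dimension $\Delta=(d-2)/2$, for which $\os$ is the Fock vacuum. A classical solution $\varphi$ with Cauchy data locally in $H^{1/2}\times H^{-1/2}$ defines a state with $\langle\phi\rangle=\varphi$, because on each double cone the shift of $\phi$ is implemented by a Weyl operator. A constant $\varphi=v$ gives a vacuum $\omega_v$. Let $u$ be a real test function in $O_1$ with unit integral, and set $u_r(x)=r^{-(d+2)/2}u(x/r)$. Then
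\begin{equation}
\omega_v\big(\e^{\I\phi(u_r)}\big)=\e^{\I vr^{\Delta}}\,\os\big(\e^{\I\phi(u)}\big)\,,
\end{equation}
so the exponent in~\eqref{rate} cannot be increased. The vacuum $\omega_v$ is also invariant under the conformal action on $\phi-v$, which shows that $\alpha'$ in (iv) can differ from $\alpha$.

The bound on $\chi$ in (iii) is optimal too. Let $\chi>|\log\lambda|$, and choose coordinates in which $g$ multiplies $x^+$ by $\lambda\e^\chi>1$. The solution
\begin{equation}
\varphi=|x^+|^{\,p}\,,\qquad p=\frac{\Delta\,|\log\lambda|}{\chi-|\log\lambda|}>0\,,
\end{equation}
has the required local regularity and obeys $\lambda^\Delta\varphi(gx)=\varphi(x)$. It therefore defines a $g$-invariant state other than $\os$, though not a translation invariant one.

Two dimensions are different. There is no transverse $y$, and the integral in~\eqref{variance} diverges. Take the free chiral current $J(x^+)$, and let a conformal map $x^+\mapsto\nu(x^+)$ act as in the linear dilaton theory (see, e.g.,~\cite{BSM}),
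\begin{equation}
\alpha_\nu J=\nu'\,J\circ\nu+q\,\nu''/\nu'\,,\qquad q\in\mathbb R\setminus\{0\}\,.
\end{equation}
This obeys the group law, and the shift is again locally implemented by Weyl operators. The Fock vacuum is invariant under affine maps, which have $\nu''=0$. However, $\nu=x^+/(1+sx^+)$ produces $\langle\alpha_\nu J\rangle=-2qs/(1+sx^+)$. By~\cite{Roberts} no other state is dilatation invariant, so no state is invariant under all of $\alpha$. Thus (i) and (iii) both fail in $d=2$. The NG mode here is the free field $J$, in line with the expectation of~\cite{Okui}.

Finally, nothing above constructs special conformal transformations where they were not given, so the general problem of deriving conformal from scale invariance remains. Free Maxwell theory in $d\ne4$~\cite{ENR} is no counterexample to our results. Promoting it with a nondynamical NG field, as in~\cite{Okui}, gives maps between theories with different backgrounds, whereas (C) requires maps within one theory. On the other hand, the construction of $\os$ used only $\alpha_\delta$. If only Poincar\'e transformations and dilatations act, it still yields a unique vacuum invariant under both. The invariant vacuum assumed in~\cite{OpenAI} is therefore always available on the bounded observables, although the assumptions made there about fields must be checked in it separately. In every $d\ge3$, what is left to show is that special conformal maps act on the observables as in (C). Once they do, the scale invariant vacuum cannot break them.

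\end{document}
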